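\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{An elementary proof of Hamilton-universality in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_n$ be independent copies of $G(n,p)$, where $p\ge C\log n/n$.
Christoph, Martinsson and Milojevi\'c proved that, with high probability, for every
map $\chi:[n]\to[n]$ some Hamilton cycle has its $i$-th edge in $G_{\chi(i)}$ for all
$i$. We give a short proof of their theorem. It keeps their use of McDiarmid's
coupling, but needs neither Friedman--Pippenger embeddings nor the Hamiltonicity of
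expanders. The only results used without proof are Hall's theorem, P\'osa's lemma and
Chernoff's bound.
\end{abstract}

\section{Introduction}

Two classical theorems guarantee a Hamilton cycle in a graph on $n$ vertices.
Dirac~\cite{Dirac} showed that minimum degree $n/2$ is enough, and
P\'osa~\cite{Posa} showed that the random graph $G(n,p)$ is Hamiltonian with high
probability once $p\ge C\log n/n$.

Both theorems have colorful versions, in which one is given graphs $G_1,\dots,G_n$ on a
common set $V$ of $n$ vertices and regards the edges of $G_c$ as having color $c$. Joos
and Kim~\cite{JK} proved that if every $G_c$ meets Dirac's condition, then some
Hamilton cycle uses each color once. Bowtell, Morris, Pehova and Staden~\cite{BMPS}
went on to prescribe the color of every edge. They call $(G_1,\dots,G_n)$
\emph{Hamilton-universal} if for every \emph{color-pattern} $\chi:[n]\to[n]$ there is
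an ordering $v_1,\dots,v_n$ of $V$ with $v_iv_{i+1}\in G_{\chi(i)}$ for all $i\in[n]$,
where $v_{n+1}=v_1$. They proved that minimum degree $(1/2+o(1))n$ in each color
forces this property. The counterpart of P\'osa's theorem is due to Christoph,
Martinsson and Milojevi\'c~\cite{CMM}.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, if $p\ge C\log n/n$ and $G_1,\dots,G_n$ are
independent copies of $G(n,p)$ on $V$, then $(G_1,\dots,G_n)$ is Hamilton-universal
with high probability.
\end{theorem}

Constant patterns show that the order of $p$ cannot be lowered. The purpose of this
note is to give a short and elementary proof of Theorem~\ref{thm:main}.

\subsection{Related work}

Hamilton cycles with one prescribed pattern in a randomly colored random graph were
studied by Anastos and Frieze~\cite{AF} and by Frieze and Pegden~\cite{FPeg}.
Montgomery~\cite{Mon} found all orientations of a Hamilton cycle at once in a random
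digraph. He used McDiarmid's coupling~\cite{McD} to pass to a single undirected random
graph, and covered the bad vertices of that graph with edges from an earlier round of
exposure. The proof in~\cite{CMM} follows this plan. So does ours, and the three
lemmas below are versions of the three main lemmas of~\cite{CMM}.

The simplification lies in the proofs of the last two lemmas. To close the cycle,
\cite{CMM} invokes the deep theorem of Dragani\'c, Montgomery, Munh\'a Correia,
Pokrovskiy and Sudakov~\cite{DMMPS} that expanders are Hamilton-connected. We return
to P\'osa's lemma, as in~\cite{Mon}, and need only a crude union bound. To cover the
bad vertices, \cite{CMM} develops a colorful form of the Friedman--Pippenger
method~\cite{FP}, with extension and rollback lemmas, and runs a search over systems of
stars inside it. We use a plain depth-first search, followed by a greedy procedure
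that reserves neighbors by Hall's theorem.

These ingredients have precedents. Depth-first search was used to find long paths by
Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}, and the search in~\cite{CMM} is of the
same kind. Setting aside a maximal non-expanding set is a standard device, also used
in~\cite{CMM}. Reserving neighbors for a vertex when it is about to run out of them is
an idea from online routing; see Aggarwal et al.~\cite{Agg} and Dragani\'c and
Nenadov~\cite{DN}.

\subsection{Proof sketch}

Throughout, $n$ is large and $C$ is a sufficiently large absolute constant. Put
$k=\lfloor n/10^4\rfloor$, and fix a partition $V=A\cup B\cup R$ into parts of size at
least $\lfloor n/3\rfloor$. A path $v_1\dots v_j$ is \emph{$\chi$-colored} if
$v_iv_{i+1}\in G_{\chi(i)}$ for all $i<j$.

We will take a union bound over the $n^n$ patterns. For a fixed pattern, the following
form of McDiarmid's coupling lets us pretend that all colors are the same graph.

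\begin{lemma}\label{lem:coupling}
Let $\mathcal F$ be a family of subsets of $\binom V2\times[n]$ such that no member
has two elements with the same first coordinate. If $H_0,\dots,H_n$ are independent
copies of $G(n,p)$, then
\[
\Pr\big[\exists F\in\mathcal F\ \ \forall (e,c)\in F:\ e\in H_c\big]\ \ge\
\Pr\big[\exists F\in\mathcal F\ \ \forall (e,c)\in F:\ e\in H_0\big].
\]
\end{lemma}

A single random graph has isolated vertices far too often for the union bound. However,
it is overwhelmingly likely to be Hamiltonian if we are given a path through its bad
vertices. Call a path $P$ in the complete graph on $V$ a \emph{cover} of a set $X$ if
$X\subseteq V(P)\subseteq X\cup A\cup B$ and neither end of $P$ is in $X$.

\begin{lemma}\label{lem:closing}
Fix a cover $P_X$ of every $k$-set $X\subseteq V$, and let $H\sim G(n,p)$ with
$p\ge C\log n/n$. With probability at least $1-n^{-2n}$, some $P_X$ can be completed to
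a Hamilton cycle on $V$ by edges of $H$.
\end{lemma}

The main task is to find covers with the right colors.

\begin{lemma}\label{lem:cover}
Let $G_1,\dots,G_n$ be independent copies of $G(n,p)$ with $p\ge C\log n/n$. With high
probability, for every pattern $\chi$, every $k$-set $X\subseteq V$ has a
$\chi$-colored cover.
\end{lemma}

Here a depth-first search through $B$ picks up all but $O(n/\log n)$ vertices of $X$.
We then visit the others one at a time, along paths of length $O(\log n)$ through $A$.
The danger is that a vertex which is still waiting loses all its neighbors in some
color. When this threatens, we reserve two neighbors in that color as its children. The
reservations form a forest, and we visit parents before their children, so no
reservation is taken away while it is still needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:coupling}, \ref{lem:closing} and \ref{lem:cover}]
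We may assume that $G_c\supseteq G'_c\cup H_c$, where all the $G'_c$ and $H_c$ are
independent copies of $G(n,p/2)$. After doubling $C$, the lemmas apply to these graphs.
Fix an outcome of $(G'_1,\dots,G'_n)$ satisfying the conclusion of
Lemma~\ref{lem:cover}.

Given $\chi$, choose in this tuple a $\chi$-colored cover $P_X$ of every $k$-set $X$.
For every $P_X=v_1\dots v_j$ and every extension of it to an ordering $v_1,\dots,v_n$
of $V$, put the set $\{(v_iv_{i+1},\chi(i)):j\le i\le n\}$ into $\mathcal F$. By
Lemma~\ref{lem:closing}, the right-hand side in Lemma~\ref{lem:coupling} is at least
$1-n^{-2n}$. The event on the left-hand side gives a Hamilton cycle with pattern $\chi$
in $(G_1,\dots,G_n)$. Hence the probability that some pattern is missing is at most
$n^n\cdot n^{-2n}=o(1)$.
\end{proof}

\section{Proof details}

\subsection{McDiarmid's coupling}

The argument is that of~\cite{McD}.

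\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Given $E\subseteq\binom V2$, call $(e,c)$ \emph{open} if either $e\in E$ and
$e\in H_c$, or $e\notin E$ and $e\in H_0$. Let $f(E)$ be the probability that all
elements of some member of $\mathcal F$ are open. We want $f(\binom V2)\ge
f(\emptyset)$, so it is enough to show that $f(E\cup\{e\})\ge f(E)$ for $e\notin E$.

Condition on all pairs other than $e$ in all the graphs. If this already decides the
event, the two conditional probabilities are equal. Otherwise, as each member of
$\mathcal F$ uses $e$ at most once, there is a nonempty set $I$ of colors such that the
event holds exactly when $(e,c)$ is open for some $c\in I$. This has probability $p$
for $E$, and probability $1-(1-p)^{|I|}\ge p$ for $E\cup\{e\}$.
\end{proof}

\subsection{Closing the cycle in a single random graph}

A \emph{booster} of a graph is a non-edge whose addition makes the graph Hamiltonian
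or increases the length of its longest path. We use P\'osa's lemma~\cite{Posa} in the
following standard form; see~\cite[Section~2.3]{Kri}.

\begin{lemma}\label{lem:posa}
If a graph is connected and not Hamiltonian, and every set $S$ of at most $k$ vertices
has at least $2|S|$ neighbors outside $S$, then the graph has at least $(k+1)^2/2$
boosters.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:closing}]
Let $H\supseteq H'\cup H''$, where $H'$ and $H''$ are independent copies of
$G(n,p/2)$. Except with probability $4^ne^{-pk^2/2}$, any two disjoint $k$-sets are
joined by an edge of $H'$. Fix such an $H'$, and write $\overline S$ for a set $S$
together with its neighbors in $H'$.

Let $X_0$ be maximal subject to $|X_0|\le2k$ and $|\overline{X_0}\cap R|\le5|X_0|$. If
$|X_0|\ge k$, then $|\overline{X_0}\cap R|>|R|-k>10k$, which is impossible. So
$|X_0|<k$. By maximality, every $S\subseteq V\setminus X_0$ with $|S|\le k$ satisfies
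$|(\overline S\setminus\overline{X_0})\cap R|\ge5|S|$, and so has at least $4|S|$
neighbors in $R\setminus(X_0\cup S)$. Enlarge $X_0$ to a $k$-set $X$ using vertices of
$A$.

Form a graph $\Gamma$ from $H'$ by deleting the interior vertices of $P_X$ and adding a
new vertex $z$ adjacent to the two ends of $P_X$. Then $\Gamma$ contains all of
$R\setminus X$ and none of $X$. Hence every component of $\Gamma-z$ has more than $k$
vertices, and so $\Gamma$ is connected. Moreover, every set $S\ne\{z\}$ of at most $k$
vertices has at least $4|S\setminus\{z\}|\ge2|S|$ outside neighbors, and $\{z\}$ has
two.

Let $E$ be a set of fewer than $n$ pairs of vertices of $\Gamma-z$ such that $\Gamma+E$
is not Hamiltonian. By Lemma~\ref{lem:posa}, $\Gamma+E$ has at least
$(k+1)^2/2-n\ge k^2/4$ boosters avoiding $z$. There are at most $n^{2n}$ sets $E$, so
except with probability $n^{2n}e^{-pk^2/8}$, the graph $H''$ contains such a booster
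for every $E$. In that case, add boosters from $H''$ to $\Gamma$ one at a time. The
longest path cannot grow $n$ times, so we reach a Hamilton cycle. Replacing $z$ by the
interior of $P_X$ gives the required cycle on $V$. The two error probabilities sum to
at most $n^{-2n}$, since $pk^2\ge40n\log n$ for large $C$.
\end{proof}

\subsection{Covering small sets using a reserved forest}

Put
\[
\ell=\lceil\log_2n\rceil,\qquad m=\lfloor k/\ell\rfloor,\qquad D=30\ell .
\]
Then $\ell m\le k\le2\ell m$ and $Dm\le n/300$, and $pm\ge10$ for large $C$. As
in~\cite{CMM}, a \emph{color-vertex} is a pair $(v,c)\in V\times[n]$. For a set $S$ of
color-vertices, let $V(S)$ be the set of their first coordinates, and define
\[
N(S)=\{u\in A:\ uv\in G_c\text{ for some }(v,c)\in S\},\qquad N[S]=N(S)\cup V(S).
\]

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We need two properties of the random graphs.
\begin{enumerate}[label=(P\arabic*)]
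\item\label{P1} Every set $S$ of at most $2m$ color-vertices has $|N(S)|\ge2D|S|$.
\item\label{P2} Let $Y,Y',T\subseteq V$ be disjoint, with $|Y|=|Y'|=m$ and
$|T|\ge n/4$, and let each $y\in Y$ be given two colors $c_y,c'_y$. Then there are
$y\in Y$, $u\in T$ and $y'\in Y'$ with $yu\in G_{c_y}$ and $uy'\in G_{c'_y}$.
\end{enumerate}

\step{Both properties hold with high probability.}
For \ref{P1}, fix $S$ of size $1\le s\le2m$. The vertices of $A\setminus V(S)$, of
which there are at least $n/4$, lie in $N(S)$ independently, each with probability
$1-(1-p)^s\ge1-e^{-s/2m}\ge s/4m$. The number that do has mean
$\mu\ge ns/16m\ge625\ell s\ge4Ds$. By Chernoff's bound it is below $\mu/2$ with
probability at most $e^{-\mu/8}\le n^{-3s}$. There are at most $n^{2s}$ sets of size
$s$, and $\sum_{s\ge1}n^{-s}=o(1)$.

For \ref{P2}, fix the sets and the colors, and let $u\in T$. Except with probability
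$(1-p)^m$, some $y\in Y$ has $yu\in G_{c_y}$. Given the first such $y$, except with
probability $(1-p)^m$, some $y'\in Y'$ has $uy'\in G_{c'_y}$. Different vertices $u$
involve different pairs, so all of them fail with probability at most
$(2e^{-10})^{n/4}\le8^{-n}$. There are at most $n^{4m}2^n\le4^n$ choices of sets and
colors.

\step{Setting up the construction.}
Assume \ref{P1} and \ref{P2}, fix $\chi$ and $X$, and let $\Omega=(X\cup A)\times[n]$.
We will grow a $\chi$-colored path $P$ inside $X\cup A\cup B$. At the end of the proof
we check that it always satisfies
\begin{equation}\label{eq:size}
|X\cup V(P)|\le Dm.
\end{equation}
In particular, all positions considered below are less than $n$.

Call $W\subseteq\Omega$ \emph{tight} if $|W|\le2m$ and
$|N[W]\setminus(X\cup V(P))|\le D|W|$. A tight set stays tight when $P$ grows. By
\ref{P1} and \eqref{eq:size} it satisfies $2D|W|\le D|W|+Dm$, so in fact $|W|\le m$.
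If $W$ is a maximal tight set, put
\[
U=X\cup V(P)\cup N[W],
\]
and note that $|U|\le2Dm$. For a nonempty $S\subseteq\Omega\setminus W$ of size at most
$m$, the set $W\cup S$ is not tight, so $|N[S]\setminus U|>D|S|$. Thus
\begin{equation}\label{eq:expand}
|N(S)\setminus U|\ge(D-1)|S|\qquad\text{for all }S\subseteq\Omega\setminus W
\text{ with }|S|\le m.
\end{equation}
This lets us connect color-vertices outside $W$, by growing a tree from each of them.

\begin{claim}\label{cl:connect}
Let $W$ and $U$ be as above, and let $2\ell\le b-a\le3\ell$. Suppose $v_a,v_b\in U$ are
distinct and $(v_a,\chi(a)),(v_b,\chi(b-1))\in\Omega\setminus W$. Then there are
distinct $v_{a+1},\dots,v_{b-1}\in A\setminus U$ with $v_tv_{t+1}\in G_{\chi(t)}$ for
all $a\le t<b$.
\end{claim}

\begin{proof}
Let $h=a+\ell$, $L_a=\{v_a\}$ and $L_b=\{v_b\}$. We choose disjoint sets
$L_t\subseteq A\setminus U$ with
\begin{align*}
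L_t&\subseteq N(L_{t-1}\times\{\chi(t-1)\}), & |L_t|&=\min\{2^{t-a},m\} &&\text{for }a<t<h,\\
L_t&\subseteq N(L_{t+1}\times\{\chi(t)\}), & |L_t|&=\min\{2^{b-t},m\} &&\text{for }h<t<b,
\end{align*}
in increasing order of the exponent. When we come to $L_t$, the set of color-vertices
on the right has size between $|L_t|/2$ and $m$. It lies in $\Omega\setminus W$, by
hypothesis or because $V(W)\subseteq U$. By \eqref{eq:expand} it has at least
$3\ell|L_t|$ neighbors in $A\setminus U$. The earlier sets occupy at most
$(3\ell-1)|L_t|$ of these, so $L_t$ can be chosen.

As $2^{\ell-1}\ge m$, we have $|L_{h-1}|=|L_{h+1}|=m$. At least
$|A|-2Dm-3\ell m\ge n/4$ vertices of $A$ lie outside $U$ and all the $L_t$. By
\ref{P2}, one of them is joined to $L_{h-1}$ in color $\chi(h-1)$ and to $L_{h+1}$ in
color $\chi(h)$. Take it as $v_h$, and follow the sets $L_t$ back to $v_a$ and $v_b$.
\end{proof}

The color-vertices in $W$ will rely on reserved neighbors instead. A \emph{reservation}
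for $W$ gives each $(v,c)\in W$ two or three \emph{children} in $N(\{(v,c)\})$, whose
\emph{parent} is $v$. We require that no vertex is a child of two elements of $W$, and
that the arcs from parents to children contain no directed cycle. So these arcs form a
rooted forest, and all children lie in $N(W)$.

\begin{claim}\label{cl:reserve}
Let $W\subseteq W^+$ and $N(W)\subseteq Z\subseteq V$. If $|N(S)\setminus Z|\ge3|S|$
for all $S\subseteq W^+\setminus W$, then any reservation for $W$ extends to one for
$W^+$ with all new children outside $Z$.
\end{claim}

\begin{proof}
By Hall's theorem we can give each element of $W^+\setminus W$ three children outside
$Z$, all distinct. Every vertex now has at most one parent, so the directed cycles are
vertex-disjoint. Delete one new arc from each of them. Each element loses at most one
child.
\end{proof}

Our construction maintains the following three conditions.
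\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $W$ is a maximal tight set, and we have a reservation for it.
\item\label{I2} Whenever a child lies on $P$, so does its parent.
\item\label{I3} The last vertex of $P$ is in $X\cup A$, and at most one of its children
lies on $P$.
\end{enumerate}

\step{Covering most of $X$.}
Start with $P$ empty and take a maximal tight set $W$. By \ref{P1} and
Claim~\ref{cl:reserve}, applied to $\emptyset\subseteq W$ with $Z=\emptyset$, it has a
reservation. Let $X'$ consist of the vertices of $X$ that are not children, so
$|X\setminus X'|\le3m$.

Set $\chi(0)=1$. We run a depth-first search which keeps a path $v_0\dots v_j$ with
$v_iv_{i+1}\in G_{\chi(i)}$, alternating between $X'$ and $B\setminus X$ and having
both ends in $X'$. Let $Y'$ and $T$ be the sets of vertices of $X'$ and of
$B\setminus X$ that have never been on the path, and start with $Y=\emptyset$. While
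$|Y'|\ge m$, do the first of the following that applies.
\begin{itemize}
\item If the path is empty, take any $v_0\in Y'$.
\item If some $u\in T$ and $y'\in Y'$ have $v_ju\in G_{\chi(j)}$ and
$uy'\in G_{\chi(j+1)}$, append $u$ and $y'$.
\item Put $v_j$ into $Y$, with the colors $\chi(j)$ and $\chi(j+1)$. Remove $v_j$ from
the path, and also $v_{j-1}$ if $j>0$.
\end{itemize}
The sets $T$ and $Y'$ only shrink, and always $|T|\ge|B|-2k\ge n/4$. So \ref{P2}
prevents $|Y|$ from reaching $m$. When the search stops, the path therefore misses
fewer than $5m$ vertices of $X$.

Delete $v_0$ and let $P=v_1\dots v_j$. This path starts outside $X$, ends in $X$,
misses at most $5m$ vertices of $X$, and contains no child. It has at most $k$ vertices
outside $X$. These lie in $B$, so they do not affect which sets are tight. Hence
\ref{I1}--\ref{I3} hold.

\step{Covering the rest of $X$.}
We continue in rounds. In each round, $U$ denotes the set defined at its start, and
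$v_j$ is the current last vertex of $P$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Leave $W$.} While $(v_j,\chi(j))\in W$, append to $P$ a child of this
color-vertex that is not on $P$. There is one by \ref{I3}. By \ref{I2}, the appended
vertex has no child on $P$, so \ref{I2} and \ref{I3} persist. We end with
$(v_j,\chi(j))\in\Omega\setminus W$, and still $V(P)\subseteq U$.

If now $X\cup V(W)\subseteq V(P)$, use \eqref{eq:expand} to append a vertex of
$A\setminus U$ along an edge of color $\chi(j)$, and stop. The result is a
$\chi$-colored cover of $X$.

\item \emph{Choose a target.} Otherwise, pick $x\in(X\cup V(W))\setminus V(P)$ whose
parent, if it has one, is on $P$. This is possible because parents lie in $V(W)$ and
there is no directed cycle. By \ref{I2}, no descendant of $x$ is on $P$.

Set $b=j+3\ell$ and $v_b=x$. While $(v_b,\chi(b-1))\in W$, let $v_{b-1}$ be a child of
this color-vertex with the fewest descendants, and decrease $b$ by one. If we count
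each vertex among its own descendants, every such step at least halves their number. So
we end with $b\ge j+2\ell$ and $(v_b,\chi(b-1))\in\Omega\setminus W$.

\item \emph{Connect.} Join $v_j$ to $v_b$ through $A\setminus U$ by
Claim~\ref{cl:connect}. This gives a $\chi$-colored path $P^+=v_1\dots v_{j+3\ell}$
ending at $x$. The vertices added to $P$ are $x$, a chain of successive children below
$x$, and fewer than $3\ell$ vertices outside $U$, which are not children. So $P^+$
satisfies \ref{I2} and \ref{I3}.

\item \emph{Reserve.} Extend $W$ to a maximal tight set $W^+$ for $P^+$, so
$|W^+|\le m$. Let $Z=U\cup V(P^+)$. By \eqref{eq:expand}, every
$S\subseteq W^+\setminus W$ has
\[
|N(S)\setminus Z|\ge(D-1-3\ell)|S|\ge3|S|.
\]
Claim~\ref{cl:reserve} extends the reservation to $W^+$ with no new child on $P^+$. So
\ref{I1}--\ref{I3} hold for $P^+$ and $W^+$, with which we start the next round.
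\end{enumerate}

It remains to check \eqref{eq:size} and that the process stops. Suppose \eqref{eq:size}
has held up to the start of the current round, so that the current $W$ has size at most
$m$. The targets chosen so far are distinct. Since $W$ only grows, each of them lies in
$V(W)$ or among the at most $5m$ vertices of $X$ missed by the search. So there are at
most $6m$ targets, and each has cost $3\ell$ vertices in steps (ii) and (iii). Step (i)
has added at most $3m$ children in total, and possibly one final vertex. Hence,
throughout the current round,
\[
|X\cup V(P)|\le2k+18\ell m+3m+1\le Dm .
\]
By induction \eqref{eq:size} always holds, and the process stops in step (i) after at
most $6m$ complete rounds.
\end{proof}

\section{Concluding remarks}

The forest also deals with a delicate case of Lemma~\ref{lem:cover}. The set $X$ may
contain a whole ball of $G_c$, while $\chi$ is constantly equal to $c$. The center of
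the ball then has no neighbor outside $X$ at any position of the pattern.
In~\cite{CMM}, each leftover vertex is placed at a position whose colors expand well
from it, and as far as we can see, the count of such positions there requires that no
color is repeated too often. The argument above treats all patterns alike.

Our proof uses the logarithm in $p$ even for bijective patterns, both in \ref{P1} and
in Lemma~\ref{lem:closing}. It therefore does not address the question from~\cite{CMM}
of whether a smaller $p$ suffices when only those patterns are required.

\end{document}
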